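\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An elementary proof of the arithmeticity criterion\\ for $\Z^n\rtimes\Z$}
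\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A\in\GL_n(\Z)$ be hyperbolic and semisimple, and let $S$ be the Zariski closure of $\pair A$. Tshishiku, extending work of Grunewald--Platonov, showed that $\Z^n\rtimes_A\Z$ is arithmetic exactly when $S(\Z)$ has rank $1$. We give a short proof that uses linear algebra and a Galois norm in place of the structure theory of solvable arithmetic groups. We then express the criterion in terms of the absolute values of the eigenvalues of $A$, and use this to give short proofs of Tshishiku's three refinements.
\end{abstract}

\section{Introduction}

For $A\in\GL_n(\Z)$, write $\Ga_A=\Z^n\rtimes_A\Z$. We revisit a question studied in \cite{Tsh}.

\begin{qu}\label{q:main}
Which of the groups $\Ga_A$ are arithmetic?
\end{qu}

Here \emph{arithmetic} means isomorphic to a subgroup of an algebraic $\Q$-group $G\subset\GL_N(\C)$ that is commensurable with $G(\Z)=G\cap\GL_N(\Z)$. The difficulty is that $G$ is not specified in advance.

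{\bf Standing assumption.} Throughout, $A$ is diagonalizable over $\C$ (\emph{semisimple}) and has no eigenvalue of absolute value $1$ (\emph{hyperbolic}).

Let $\mu_1,\ldots,\mu_m\in\Q[x]$ be the distinct irreducible factors of the characteristic polynomial $\chi(A)$. For each $i$, let $\la_i$ be a root of $\mu_i$, and let $\cO_i$ be the ring of integers of $\Q(\la_i)$. The torus $T=\prod R_{\Q(\la_i)/\Q}(G_m)$ has integer points $T(\Z)=\prod\cO_i^\times$, among them $\la=(\la_1,\ldots,\la_m)$. Let $S\subset T$ be the Zariski closure of $\pair\la$, and put $S(\Z)=S\cap T(\Z)$. Our main purpose is to give a simpler proof of the following answer to Question \ref{q:main}, which is the main theorem of \cite{Tsh}.

\begin{mainthm}[Tshishiku's arithmeticity criterion]\label{thm:main}
For hyperbolic, semisimple $A\in\GL_n(\Z)$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Ga_A$ is arithmetic;
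\item the abelian group $S(\Z)$ has rank $1$.
\end{enumerate}
\end{mainthm}

The substance is that (i) implies (ii). Grunewald--Platonov \cite[Prop.\ 3.1]{GP} proved this for groups $\cO_K\rtimes\Z$. The proof in \cite{Tsh} reduces to groups $\bigoplus\cO_i^{n_i}\rtimes\Z$ by the Latimer--MacDuffee--Wallace--Husert classification of integer matrices, and then follows \cite{GP}. It quotes three further results: the ambient group can be taken to be a \emph{reduced} solvable group \cite[Thm.\ 2.2]{GP}; its unipotent radical then meets $\Ga_A$ in the Fitting subgroup \cite[Lem.\ 2.1]{GP}; and surjective $\Q$-morphisms carry arithmetic subgroups to arithmetic subgroups \cite[Thm.\ 6]{Bor66}. A closely related argument of Baues--Grunewald \cite[proof of Prop.\ 12.2]{BG} treats integer matrices directly, but it too begins by quoting a structure theorem that improves the ambient group.

Our proof uses none of these results. We work in the given group $G$, and all we need to know about it is that it is Zariski closed and stable under Galois conjugation.

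Tshishiku asks for a form of (ii) that can be read from the eigenvalues, and supplies one when they are real. Our description of $S$, combined with Dirichlet's unit theorem, gives one in general.

\begin{mainthm}[Eigenvalue criterion]\label{thm:moduli}
The rank of $S(\Z)$ is the dimension of the $\Q$-span of the numbers $\log|\al|$, where $\al$ runs over the eigenvalues of $A$. Hence $\Ga_A$ is arithmetic if and only if these numbers are rational multiples of one another.
\end{mainthm}

For instance, if $\chi(A)=x^4-4x^2+1$, the eigenvalues are $\pm(2+\sqrt3)^{\pm1/2}$, so $\Ga_A$ is arithmetic. The other three main theorems of \cite{Tsh} follow from Theorem \ref{thm:moduli} in a paragraph or two each. Call $A$ \emph{fully irreducible} if $\chi(A^k)$ is irreducible over $\Q$ for all $k\ge1$.

\begin{maincor}[Tshishiku's refinements]\label{cor:refinements}\leavevmode
\begin{enumerate}[(a)]
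\item Suppose the eigenvalues of $A$ are real. Then $\Ga_A$ is arithmetic if and only if, for some $k\ge1$, the eigenvalues of $A^k$ are powers of a single unit in a real quadratic field. One can take $k=2$.
\item There are hyperbolic, fully irreducible matrices $A$ of arbitrarily large size with $\Ga_A$ arithmetic.
\item If $\chi(A)$ is irreducible of prime degree $p\ge5$, then $\Ga_A$ is not arithmetic.
\end{enumerate}
\end{maincor}

{\bf Techniques.} Suppose $\Ga_A\subset G$ is commensurable with $G(\Z)$. A pigeonhole argument shows that a finite-index subgroup of $\Z^n$ consists of unipotent matrices. Their logarithms span a copy of $\Q^n$, on which $\Ga_A$ acts by powers of $A$. Given $B\in S(\Z)$, we write down an element of $G(\Z)$ that acts on this space by a positive power of $B$. Commensurability then forces a positive power of $B$ into $\pair A$.

The idea of recovering $A$ from the conjugation action on logarithms comes from \cite{GP,Tsh}, as does the proof that (ii) implies (i). The individual tools are classical. The pigeonhole argument is the one familiar from linear representations of Baumslag--Solitar groups, and the matrices $f(g)$ of \S\ref{sec:matrices} are a multiplicative version of Chevalley's replicas. Our contribution is to combine them with a norm so that no structure theory is needed.

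{\bf Section outline.} Three lemmas are proved in \S\ref{sec:groups} and \S\ref{sec:matrices}, and Theorem \ref{thm:main} is deduced from them in \S\ref{sec:main}. Theorem \ref{thm:moduli} and Corollary \ref{cor:refinements}, which play no part in that proof, are treated in \S\ref{sec:moduli} and \S\ref{sec:refinements}.

\section{Linear representations of $\Z^n\rtimes_A\Z$}\label{sec:groups}

Let $\pi:\Ga_A\to\Z$ be the projection, so that $\gamma\in\Ga_A$ acts on $\Z^n$ by conjugation as $A^{\pi(\gamma)}$.

\begin{lem}[Logarithms]\label{lem:log}
Suppose $\Ga_A$ is embedded in $\GL_N(\C)$ with a finite-index subgroup inside $\GL_N(\Q)$. Then there is an injective $\Q$-linear map $\ell:\Q^n\to\Mat_N(\Q)$ such that
\[\gamma\,\ell(v)\,\gamma^{-1}=\ell(A^{\pi(\gamma)}v)\qquad\text{for all }\gamma\in\Ga_A,\ v\in\Q^n.\]
\end{lem}

\begin{proof}
Let $\rho$ be the restriction of the embedding to $\Z^n$. Triangularize the commuting matrices $\rho(v)$. The diagonal entries are characters $\theta_i:\Z^n\to\C^\times$, the composition factors of $\rho$. Since $\rho\circ A$ is conjugate to $\rho$, precomposition with $A$ permutes this finite set of characters. So there is $r\ge1$ with $\theta_i\circ A^r=\theta_i$ for all $i$. Thus $\rho(v)$ is unipotent for $v\in(A^r-I)\Z^n$. This subgroup has finite index in $\Z^n$, because no eigenvalue of $A$ is a root of unity.

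We can therefore choose $q\ge1$ so that $\rho(qv)$ is unipotent and rational for every $v\in\Z^n$. Put $\ell(v)=\log\rho(qv)$. On unipotent matrices the logarithm is a polynomial with rational coefficients. It is injective, respects conjugation, and turns products of commuting matrices into sums. So $\ell:\Z^n\to\Mat_N(\Q)$ is an injective homomorphism satisfying the displayed identity. Extend it $\Q$-linearly.
\end{proof}

\section{Matrices with prescribed eigenvalues}\label{sec:matrices}

Let $U\subset\C^\times$ be the group of all algebraic units. It is Galois invariant, and it is divisible, since a root of a unit is a unit. Recall that a homomorphism from a subgroup of an abelian group to a divisible abelian group extends to the whole group.

Let $f:\C^\times\to\C^\times$ be a homomorphism, not necessarily continuous. For $g\in\GL_N(\C)$, let $f(g)$ be the matrix that acts by the scalar $f(\al)$ on the generalized $\al$-eigenspace of $g$, for each eigenvalue $\al$. The projections onto these spaces are polynomials in $g$, so $f(g)$ is one too. If $g$ is rational and $f$ takes values in $U$, then $f(g)\in\overline\Q[g]$.

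Parts (a) and (b) of the next lemma are standard (compare \cite[\S\S4, 8]{Bor91}). We include direct proofs.

\begin{lem}[Closure of a cyclic group]\label{lem:closure}
Let $g\in\GL_N(\C)$, and let $Z$ be the Zariski closure of $\pair g$.
\begin{enumerate}[(a)]
\item For every $f$, the matrix $f(g)$ lies in $Z$.
\item If $g$ is semisimple, then every $B\in Z$ equals $f(g)$ for some $f$. If the eigenvalues of $B$ lie in $U$, then $f$ can be chosen with values in $U$.
\item If $X\in\Mat_N(\C)$ and $\al\in\C^\times$ satisfy $gXg^{-1}=\al X$, then $f(g)Xf(g)^{-1}=f(\al)X$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis in which $g=su$, where $s=\diag(\al_1,\ldots,\al_N)$ and $u$ is unipotent and commutes with $s$. For $z=\diag(z_1,\ldots,z_N)$ and $e\in\Z^N$, write $z^e=\prod z_i^{e_i}$.

(a) Let $\Phi$ be a polynomial in the matrix entries that vanishes on $\pair g$. The entries of $u^j$ are polynomials in $j$, so for diagonal $z$ we have a finite expansion $\Phi(zu^j)=\sum_e p_e(j)z^e$ with polynomials $p_e$. For $\be\in\C^\times$, let $q_\be$ be the sum of the $p_e$ with $s^e=\be$. Then
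\[0=\Phi(g^j)=\sum_\be q_\be(j)\be^j\qquad\text{for all }j\ge0.\]
The sequences $j\mapsto j^r\be^j$ are linearly independent, so every $q_\be$ is zero. Hence $\Phi(f(g))=\sum_e p_e(0)f(s^e)=\sum_\be q_\be(0)f(\be)=0$.

(b) Here $g=s$. Every $z\in\pair g$ is diagonal and satisfies $z^e=1$ whenever $s^e=1$. These conditions are Zariski closed, so they hold for $B$. Thus $B=\diag(\be_1,\ldots,\be_N)$, and $\al_i\mapsto\be_i$ defines a homomorphism from $\pair{\al_1,\ldots,\al_N}$ to $\C^\times$, or to $U$ if all $\be_i\in U$. Both targets are divisible, so it extends to $\C^\times$.

(c) Since $(g-\al\be I)X=\al X(g-\be I)$, the matrix $X$ maps the generalized $\be$-eigenspace of $g$ into the generalized $\al\be$-eigenspace (which may be zero). On the first of these spaces, $f(g)X=f(\al\be)X=f(\al)Xf(g)$.
\end{proof}

\begin{lem}[Integral powers]\label{lem:integral}
If the eigenvalues of $b\in\GL_N(\Q)$ lie in $U$, then a positive power of $b$ lies in $\GL_N(\Z)$.
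\end{lem}

\begin{proof}
The characteristic polynomial of $b$ has integer coefficients and constant term $\pm1$. By Cayley--Hamilton, all $b^j$ with $j\in\Z$ lie in the $\Z$-span of $I,b,\ldots,b^{N-1}$, so they have a common denominator $D$. Hence $D\Z^N\subset b^j\Z^N\subset D^{-1}\Z^N$ for all $j$. Only finitely many lattices lie in this range, so $b^i\Z^N=b^j\Z^N$ for some $i<j$. Then $b^{j-i}\in\GL_N(\Z)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

First we view $S$ as a group of matrices. The minimal polynomial of $A$ is $\mu_1\cdots\mu_m$, so $\la\mapsto A$ defines an isomorphism of algebras $\prod\Q(\la_i)\cong\Q[A]$. This identifies $T$, over $\Q$, with the closed subgroup $\C[A]^\times$ of $\GL_n(\C)$, and $S$ with the Zariski closure of $\pair A$. The eigenvalues of an element of $T(\Q)$ are the Galois conjugates of its coordinates in $\prod\Q(\la_i)$, so
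\begin{equation}\label{eqn:SZ}
S(\Z)=\{B\in S\cap\GL_n(\Q):\text{ the eigenvalues of $B$ lie in }U\}.
\end{equation}

\underline{(ii) implies (i)}. The group $S(\Z)\subset\prod\cO_i^\times$ is finitely generated, and $A$ has infinite order. If the rank is $1$, then $\pair A$ has finite index in $S(\Z)$, and hence in the subgroup $S\cap\GL_n(\Z)$. So $(v,j)\mapsto\left(\begin{smallmatrix}A^j&v\\0&1\end{smallmatrix}\right)$ embeds $\Ga_A$ with finite index in $G(\Z)$, where $G$ is the $\Q$-group of matrices $\left(\begin{smallmatrix}B&w\\0&1\end{smallmatrix}\right)$ with $B\in S$ and $w\in\C^n$.

\medskip
\underline{(i) implies (ii)}. Let $G\subset\GL_N(\C)$ be a $\Q$-group, and suppose $\Ga_A\subset G$ is commensurable with $G(\Z)$. Take $\ell$ from Lemma \ref{lem:log}. Its complexification $\ell:\C^n\to\Mat_N(\C)$ is again injective. Say that $h\in\GL_N(\C)$ \emph{induces} $C\in\GL_n(\C)$ if
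\begin{equation}\label{eqn:induces}
h\,\ell(v)\,h^{-1}=\ell(Cv)
\end{equation}
for all $v\in\C^n$, or equivalently for all $v\in\Q^n$. A matrix induces at most one $C$, and products induce products. By Lemma \ref{lem:log}, each $\gamma\in\Ga_A$ induces $A^{\pi(\gamma)}$. Fix $g\in\Ga_A\cap G(\Z)$ with $k=\pi(g)\ge1$.

Let $B\in S(\Z)$. We show that a positive power of $B$ lies in $\pair A$.

\underline{Step 1: lift to $G$}. By (\ref{eqn:SZ}) and Lemma \ref{lem:closure}(b), $B=f(A)$ for a homomorphism $f:\C^\times\to U$. Put $c=f(g)$. By Lemma \ref{lem:closure}(a), $c\in G$. If $v$ is an eigenvector of $A$ with eigenvalue $\al$, then $g\,\ell(v)g^{-1}=\al^k\ell(v)$, so Lemma \ref{lem:closure}(c) gives
\[c\,\ell(v)\,c^{-1}=f(\al)^k\ell(v)=\ell(B^kv).\]
The eigenvectors of $A$ span $\C^n$, so $c$ induces $B^k$.

\underline{Step 2: take the norm}. We have $c\in\overline\Q[g]$. Let $c_1,\ldots,c_d$ be its distinct conjugates under $\Gal(\overline\Q/\Q)$, acting on matrix entries. Each $c_i$ has eigenvalues in $U$. It lies in $G$ because $G$ is defined over $\Q$, and it induces $B^k$ because $\ell(v)$ and $\ell(B^kv)$ are rational for $v\in\Q^n$. Since $g$ is rational, the $c_i$ all lie in $\overline\Q[g]$, so they commute. Therefore
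\[b=c_1\cdots c_d\]
is Galois invariant, hence lies in $G(\Q)$; its eigenvalues lie in $U$; and it induces $B^{kd}$.

By Lemma \ref{lem:integral}, a positive power of $b$ lies in $G(\Z)$. By commensurability, $b^a\in\Ga_A$ for some $a\ge1$. This element induces both $B^{kda}$ and a power of $A$, so $B^{kda}\in\pair A$. Thus $S(\Z)/\pair A$ is a torsion group. Since $\pair A\cong\Z$, the rank of $S(\Z)$ is $1$.\qed

\begin{rmk}
Hyperbolicity was used only to know that no eigenvalue of $A$ is a root of unity. So Theorem \ref{thm:main} holds for every semisimple $A$ with this weaker property, such as the companion matrix of a Salem number.
\end{rmk}

\section{Proof of Theorem \ref{thm:moduli}}\label{sec:moduli}

Let $P\subset\C$ be the splitting field of $\chi(A)$, let $\Delta=\Gal(P/\Q)$, and let $\tau\in\Delta$ be complex conjugation (possibly trivial). Let $\Lambda\subset\cO_P^\times$ be the group generated by the eigenvalues of $A$.

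The matrix $f(A)$ depends only on $f|_\Lambda$ and determines it. So by Lemma \ref{lem:closure}(a) and (b), the map $f\mapsto f(A)$ is an isomorphism $\Hom(\Lambda,\C^\times)\to S$. We have $f(A)=\varphi(A)$, where $\varphi$ is the Lagrange polynomial that interpolates $f$ at the distinct eigenvalues of $A$. This matrix is rational exactly when $\varphi\in\Q[x]$, that is, when $f$ takes values in $P$ and commutes with $\Delta$. By (\ref{eqn:SZ}),
\[S(\Z)\cong\Hom_\Delta(\Lambda,\cO_P^\times).\]

By Dirichlet's unit theorem, the map $x\mapsto(\log|\sigma^{-1}x|)_{\sigma\in\Delta/\pair\tau}$ identifies $\cO_P^\times\otimes\R$ with the sum-zero hyperplane in the permutation representation $\R[\Delta/\pair\tau]$. This hyperplane has a trivial complement. The representation $V=\Lambda\otimes\R$ has no trivial summand, since units have norm $\pm1$. Frobenius reciprocity now gives
\[\rank S(\Z)=\dim\Hom_\Delta\big(V,\R[\Delta/\pair\tau]\big)=\dim V^\tau=\dim\,(1+\tau)V.\]
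The last number is the rank of the group $\{x\bar x:x\in\Lambda\}$, which is generated by the numbers $|\al|^2$ for $\al$ an eigenvalue. Taking logarithms proves the first assertion. The second follows from Theorem \ref{thm:main}, as each $\log|\al|$ is nonzero.\qed

\section{Proof of Corollary \ref{cor:refinements}}\label{sec:refinements}

{\bf (a) Real eigenvalues.} Suppose $\Ga_A$ is arithmetic. By Theorem \ref{thm:moduli}, the eigenvalues $\al^2=|\al|^2$ of $A^2$ generate a subgroup of $\R_{>0}$ of rank $1$. It is infinite cyclic, say with generator $\epsilon$. The group $\pair\epsilon$ is Galois invariant, so every conjugate of $\epsilon$ is $\epsilon^{\pm1}$. Being a unit other than $\pm1$, the number $\epsilon$ is irrational, so it is a real quadratic unit. The converse is immediate from Theorem \ref{thm:moduli}.

\medskip
{\bf (b) Examples in high dimension.} We multiply together half of the conjugates of a Salem number. Such products appear in the work of Dubickas--Smyth \cite{DS} on algebraic numbers whose conjugates lie on two circles.

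Let $F$ be a totally real field of degree $r\ge2$. By Dirichlet's theorem, $F$ has a unit whose images under the real embeddings satisfy $\be_1>2$ and $|\be_i|<1$ for $i\ge2$. The value $\be_1$ occurs only once in this list, so it has degree $r$. Choose units $\eta_i$ with $\eta_i+\eta_i^{-1}=\be_i$ and $\eta_1>1$. Then $|\eta_i|=1$ for $i\ge2$. Put $\xi=\eta_1\cdots\eta_r$. Galois automorphisms permute the pairs $\{\eta_i,\eta_i^{-1}\}$, so every conjugate of $\xi$ has absolute value $\eta_1^{\pm1}$.

Choose $j\ge1$ so that the degree $n$ of $\xi^j$ is as small as possible, and let $A\in\GL_n(\Z)$ be the companion matrix of the minimal polynomial of $\xi^j$. Every positive power of $\xi^j$ has degree $n$, so $A$ is fully irreducible, and in particular semisimple. Its eigenvalues have absolute value $\eta_1^{\pm j}$, so $A$ is hyperbolic, and $\Ga_A$ is arithmetic by Theorem \ref{thm:moduli}. Finally, $\eta_1$ is the only one of its conjugates outside the unit circle, so an automorphism that fixes $\eta_1^{2j}$ fixes $\eta_1$, and hence $\be_1$. Thus $\eta_1^{2j}=\xi^j\,\overline{\xi^j}$ has degree at least $r$, which gives $n^2\ge r$. Totally real fields of arbitrarily large degree exist (inside cyclotomic fields, for example), so $n$ is unbounded.

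\medskip
{\bf (c) Prime dimension.} We use the notation of \S\ref{sec:moduli}. The group $\Delta$ acts transitively on the $p$ eigenvalues, so it contains a $p$-cycle $\sigma$. The $\Q[\sigma]$-module $\Lambda\otimes\Q$ is nonzero and is generated by one eigenvalue. It is killed by $1+\sigma+\cdots+\sigma^{p-1}$, because $\det A=\pm1$. Since $1+x+\cdots+x^{p-1}$ is irreducible, $\Lambda$ has rank $p-1$. So the multiplicative relations among the eigenvalues form a group of rank $1$.

Choose representatives $\al_1,\ldots,\al_r$ for the orbits of $\tau$ on the eigenvalues; here $r\ge(p+1)/2\ge3$. The orbits are disjoint, so the group of relations among the numbers $|\al_i|^2=\al_i\bar\al_i$ embeds in the group of relations among the eigenvalues. Hence the $\log|\al_i|$ span a $\Q$-vector space of dimension at least $r-1\ge2$. By Theorem \ref{thm:moduli}, $\Ga_A$ is not arithmetic.\qed

\end{document}
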